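\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\fp}{\mathop{\check{\ast}}\nolimits}

\begin{document}

\title{Boca's Theorem with prescribed range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
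We extend unital completely positive maps into a C*-algebra $D$ to amalgamated free products without leaving $D$.
If the maps agree on the common subalgebra, and either they are multiplicative there or $D$ is monotone complete, then they extend jointly precisely when they extend one at a time.
Our results contain the theorems of Boca and of Davidson and Kakariadis, and we show that the hypotheses on the range are optimal.
\end{abstract}

\maketitle

\section{Introduction}

A $*$-representation of an amalgamated free product of C*-algebras is the same thing as a family of $*$-representations of the factors that agree on the common subalgebra.
It is much less evident that unital completely positive (ucp) maps can be assembled in the same way.
This fact plays a role in the lifting property for free products \cite{Boc97} and in the description of coproducts of operator systems \cite{Cha22}.
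In a lifting problem it matters where the assembled map takes its values, and that is the question we address here.

We begin with some terminology.
An \emph{amalgam} is a family $\{A_i\}_{i\in I}$ of unital C*-algebras with a common unital C*-subalgebra $B$.
We write $A=\fp_B A_i$ for its full amalgamated free product.
Let $D$ be a unital C*-algebra.
A family of ucp maps $\Phi_i:A_i\to D$ is \emph{compatible} if the maps agree on $B$, and \emph{multiplicative} if moreover their common restriction to $B$ is a $*$-homomorphism.
An \emph{extension} of the family is a ucp map $\Phi:A\to D$, into the same algebra $D$, with $\Phi|_{A_i}=\Phi_i$ for all $i$.

Suppose that the amalgam \emph{has expectations}, i.e., there are conditional expectations $E_i:A_i\to B$.
Following work of Avitzour on states \cite{Avi82}, Boca \cite{Boc91, Boc93} proved that every multiplicative family then has an extension satisfying
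\begin{equation}\label{eq:prod}
\Phi(a_n\cdots a_1)=\Phi_{i_n}(a_n)\cdots\Phi_{i_1}(a_1)
\end{equation}
for $a_k\in\ker E_{i_k}$ and $i_k\neq i_{k+1}$.
Because of this formula, $D$ may be arbitrary.
Atkinson \cite{Atk19} obtained an analogue for graph products over $\bC$.
Davidson and Kakariadis \cite{DK19} removed both of Boca's hypotheses when $D=\B(H)$: every compatible family on every amalgam has an extension.
Their proof uses Arveson's extension theorem repeatedly, and so it loses control of the range.
Thus neither theorem contains the other.

Our main result makes no assumption on the amalgam (Theorem \ref{T:main}).
\emph{Suppose that a compatible family is multiplicative, or that $D$ is monotone complete.
Then the family has an extension if and only if each $\Phi_i$ separately extends to a ucp map of $A$ into $D$.}
For $D=\B(H)$ the condition is automatic, and we recover the theorem of Davidson and Kakariadis.
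It is also automatic when the amalgam is \emph{linked}, meaning that for all $i\neq j$ there is a ucp map $\theta_{ij}:A_j\to A_i$ that fixes $B$ pointwise.
For multiplicative families we then obtain a product formula, which gives Boca's Theorem when $\theta_{ij}=E_j$ (Theorem \ref{T:linked}).

Next we characterize the amalgams for which $\B(H)$ can be replaced by an arbitrary von Neumann algebra (Theorem \ref{T:vN}).
They include the \emph{weakly linked} amalgams, for which $\theta_{ij}$ is only required to take values in $A_i^{**}$.
For instance, this covers arbitrary factors over a nuclear subalgebra, and nuclear factors over an arbitrary subalgebra.

One would like a single theorem with neither of Boca's hypotheses and with arbitrary range.
This is false, and we find the exact cost of dropping each hypothesis.
Multiplicativity can be dropped precisely when $D$ is monotone complete, and the expectations precisely when $D$ is injective (Theorem \ref{T:range}).
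For a given amalgam, all compatible families with all ranges have extensions only when $B=\bC$ or the factors span a dense subspace of $A$ (Theorem \ref{T:amalgam}).
We also give the exact conditions on $B$ (Theorem \ref{T:base}).
Finally, approximate extensions always exist if $B$ is finite dimensional.
For every other $B$ they may fail to exist, even in the presence of expectations (Theorem \ref{T:approx}).

The dilation that we use is that of \cite{DK19}, which has its roots in \cite{ADEL04, DFK17}.
We carry it out on Hilbert $D$-modules, where Arveson's theorem is not available.
The new point is that each dilation step leaves behind a ucp map in the complementary corner, and the maps $\theta_{ij}$ pass it on to the other factors.
A general amalgam is then handled by placing each factor in its own copy of $A$.

\section{Preliminaries}

Apart from ideals, corners and algebras of compact operators, all C*-algebras and inclusions are unital, and so are $*$-homomorphisms.
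The canonical maps $A_i\to A$ are injective \cite{Bla78}, and we regard them as inclusions.
A \emph{partial} family is one indexed by a non-empty subset of $I$; its extensions are still required to be defined on all of $A$.

A \emph{$B$-map} is a ucp map between C*-algebras containing $B$ that fixes $B$ pointwise.
An amalgam is linked if it has expectations, or if all the inclusions $B\subset A_i$ are copies of one inclusion.
Recall that a C*-algebra $C$ has the \emph{weak expectation property} (WEP) if $C\hookrightarrow C^{**}$ factors by ucp maps through some $\B(H)$.
Nuclear C*-algebras have the WEP.
By Arveson's theorem, an amalgam is weakly linked if $B$ has the WEP, or if every $A_i$ has the WEP.

We refer to \cite{BO08} for ucp maps and tensor products.
We often use multiplicative domains: if a ucp map $\Phi$ is multiplicative on a C*-subalgebra, then $\Phi(xc)=\Phi(x)\Phi(c)$ and $\Phi(cx)=\Phi(c)\Phi(x)$ for all $x$ and all $c$ in that subalgebra.

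Our reference for Hilbert modules is \cite{Lan95}.
All inner products are linear in the second variable, and $\cL(X)$ is the algebra of adjointable operators on $X$.
An \emph{isometry} is a module map that preserves inner products; it need not be adjointable.
By the module version of Stinespring's theorem \cite[Theorem 5.6]{Lan95}, a ucp map $\psi:C\to\cL(X)$ is the compression to $X$ of a $*$-homomorphism $\pi:C\to\cL(X\oplus Y)$.
If $\psi$ is multiplicative on $B\subset C$, then $\pi(B)$ is diagonal.
Indeed, the lower left corner $t$ of $\pi(b)$ satisfies $t^*t=\psi(b^*b)-\psi(b)^*\psi(b)=0$.
For a ucp map $\psi:C\to D$, we write $C\otimes_\psi D$ for the Hilbert $D$-module given by
\[
\ip{c\otimes d,c'\otimes d'}=d^*\psi(c^*c')d' ,
\]
on which $C$ acts by left multiplication.

A Hilbert $D$-module $X$ is \emph{self-dual} if every bounded module map $X\to D$ has the form $\ip{x,\cdot\,}$ with $x\in X$.
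In that case every bounded module map from $X$ into a Hilbert $D$-module is adjointable \cite[Proposition 3.4]{Pas73}.
The algebra $D$ is \emph{monotone complete} if every bounded increasing net of self-adjoint elements has a least upper bound in $D$.
For such $D$, every Hilbert $D$-module $X$ is a submodule of a self-dual Hilbert $D$-module $X'$ such that each bounded module map $X\to D$ equals $\ip{f,\cdot\,}$ for exactly one $f\in X'$.
This is due to Paschke \cite[Theorem 3.2]{Pas73} for von Neumann algebras, and to Hamana \cite{Ham92} and Lin \cite[Lemma 3.7]{Lin92} in general.

The following lemma is a module version of the reduction used in \cite[Theorem 3.2]{DK19}.

\begin{lem}\label{L:reduce}
Let $\Phi_i:A_i\to D$ be a compatible family with common restriction $\Phi_0$ to $B$.
Suppose that $B\otimes_{\Phi_0}D$ is self-dual, or that $D$ is monotone complete.
Then there are a Hilbert $D$-module $Y$, a vector $\xi\in Y$ with $\ip{\xi,\xi}=1$, and a multiplicative family $\Psi_i:A_i\to\cL(Y)$ such that $\Phi_i(a)=\ip{\xi,\Psi_i(a)\xi}$ for $a\in A_i$.
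\end{lem}

\begin{proof}
Let $X=B\otimes_{\Phi_0}D$ and $X_i=A_i\otimes_{\Phi_i}D$, with left actions $\rho$ and $\pi_i$, and let $\xi=1\otimes1\in X$.
The inclusion $B\subset A_i$ induces an isometry $v_i:X\to X_i$ with $\pi_i(b)v_i=v_i\rho(b)$ for $b\in B$.
If $X$ is self-dual then $v_i$ is adjointable, and we take $Y=X$ and $\Psi_i=v_i^*\pi_i(\cdot)v_i$.

Now let $D$ be monotone complete.
We first recall why a bounded module map $T:Z_1\to Z_2$ of Hilbert $D$-modules has a unique adjointable extension $T':Z_1'\to Z_2'$.
The formula $\ip{Rf,x}=\ip{f,Tx}$, for $f\in Z_2'$ and $x\in Z_1$, defines a module map $R:Z_2'\to Z_1'$ with closed graph.
So $R$ is bounded and hence adjointable, and $T'=R^*$ extends $T$.
The adjoint of any adjointable extension satisfies the formula defining $R$, which gives uniqueness.
If $T$ is adjointable then $R$ extends $T^*$.
It follows that $T\mapsto T'$ is a $*$-homomorphism of $\cL(Z_1)$ into $\cL(Z_1')$.

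Put $Y=X'$ and $V_i=v_i'$.
For $x\in X$ the vector $V_i^*V_ix-x$ is orthogonal to $X$, and so it is zero.
By uniqueness, $V_i^*V_i=1$ and $\pi_i(b)'V_i=V_i\rho(b)'$.
Therefore the ucp maps $\Psi_i(a)=V_i^*\pi_i(a)'V_i$ all restrict to the $*$-homomorphism $b\mapsto\rho(b)'$.
Finally, $\ip{\xi,\Psi_i(a)\xi}=\ip{v_i\xi,\pi_i(a)v_i\xi}=\Phi_i(a)$.
\end{proof}

\section{Free products of ucp maps with prescribed range}

We start with a form of Boca's Theorem in which the factors are mapped to one another rather than to $B$.

\begin{thm}\label{T:linked}
Let $\{A_i\}_{i\in I}$ be an amalgam over $B$ that is linked by $B$-maps $\theta_{ij}:A_j\to A_i$, and let $D$ be any C*-algebra.
Then every multiplicative family $\Phi_i:A_i\to D$ has an extension $\Phi:A\to D$.
It can be chosen so that \eqref{eq:prod} holds whenever $a_k\in A_{i_k}$, consecutive indices are distinct, and $\theta_{i_{k-1}i_k}(a_k)=0$ for $1<k<n$.
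\end{thm}

\begin{proof}
Let $S$ be the set of words in $I$ in which consecutive letters are distinct, including the empty word.
Let $S_j$ consist of those that do not end in $j$.
Then $S$ is the disjoint union of the pairs $\{w,wj\}$ for $w\in S_j$.
By recursion on the length of $w\in S$ we define a Hilbert $D$-module $X_w$ (possibly zero), a $*$-homomorphism $\rho_w:B\to\cL(X_w)$, and ucp maps
\[
\psi_{j,w}:A_j\to\cL(X_w) \quad\text{with}\quad \psi_{j,w}|_B=\rho_w, \quad\text{whenever } w\in S_j .
\]

Begin with $X_\emptyset=D$ and $\psi_{j,\emptyset}=\Phi_j$.
Given $\psi_{j,w}$, dilate it to a $*$-homomorphism $\pi_{j,w}:A_j\to\cL(X_w\oplus X_{wj})$.
This defines $X_{wj}$.
Let $\chi_{wj}:A_j\to\cL(X_{wj})$ be the compression of $\pi_{j,w}$ to the second summand.
Since $\pi_{j,w}(B)$ is diagonal, $\rho_{wj}=\chi_{wj}|_B$ is a $*$-homomorphism and $\pi_{j,w}|_B=\rho_w\oplus\rho_{wj}$.
We complete the recursive step by setting
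\[
\psi_{k,wj}=\chi_{wj}\,\theta_{jk} \quad\text{for } k\neq j .
\]

The $*$-homomorphisms $\tau_j=\bigoplus_{w\in S_j}\pi_{j,w}$ all act on $X=\bigoplus_{w\in S}X_w$, and all restrict to $\bigoplus_{w\in S}\rho_w$ on $B$.
So they induce a $*$-homomorphism $\tau:A\to\cL(X)$.
With $\xi=1\in X_\emptyset$, the map $\Phi=\ip{\xi,\tau(\cdot)\xi}$ is an extension of the family.

To obtain the formula, put $Z_j=\bigoplus_{w\in S_j}X_{wj}$.
For $a\in A_j$, $d\in X_\emptyset$ and $i\neq j$ we have
\begin{equation}\label{eq:step}
\tau(a)d\in\Phi_j(a)d+Z_j \qand \tau(a)Z_i\perp X_\emptyset .
\end{equation}
If $\theta_{ij}(a)=0$, then $\psi_{j,w}(a)=0$ for every $w$ ending in $i$, and hence $\tau(a)Z_i\subset Z_j$.
By induction on $k$ we get
\[
\tau(a_k\cdots a_1)\xi\in\Phi_{i_k}(a_k)\cdots\Phi_{i_1}(a_1)+Z_{i_k} \quad\text{for } 1\le k<n .
\]
One more application of \eqref{eq:step} gives \eqref{eq:prod}.
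\end{proof}

We now come to the main result.

\begin{thm}\label{T:main}
Let $\{A_i\}_{i\in I}$ be any amalgam over $B$, and let $\Phi_i:A_i\to D$ be a compatible family.
Suppose that the family is multiplicative, or that $D$ is monotone complete.
Then the family has an extension $\Phi:A\to D$ if and only if each $\Phi_i$ extends to a ucp map $\wt\Phi_i:A\to D$.
\end{thm}

\begin{proof}
The condition is clearly necessary.
For the converse, let $\wt A_i$ be a copy of $A$ for each $i\in I$, and let $\wt A=\fp_B\wt A_i$.
This amalgam is linked by the identity maps, and the $\wt\Phi_i$ form a compatible family on it.
In the multiplicative case, Theorem \ref{T:linked} gives an extension $\wt\Phi:\wt A\to D$.
If $D$ is monotone complete, then Lemma \ref{L:reduce} lets us write $\wt\Phi_i=\ip{\xi,\Psi_i(\cdot)\xi}$ for a multiplicative family $\Psi_i:\wt A_i\to\cL(Y)$.
This family has an extension $\Psi$ by Theorem \ref{T:linked}, and we put $\wt\Phi=\ip{\xi,\Psi(\cdot)\xi}$.

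The inclusions $A_i\subset\wt A_i\subset\wt A$ agree on $B$, and so they induce a $*$-homomorphism $\alpha:A\to\wt A$.
In both cases $\Phi=\wt\Phi\alpha$ extends every $\Phi_i$.
\end{proof}

For injective ranges we get a product formula that needs no expectations at all.

\begin{cor}\label{C:inj}
If $D$ is injective, then every compatible family $\Phi_i:A_i\to D$ has an extension.
Suppose that the family is multiplicative, and let $E_i:A_i\to C_i$ be $B$-maps into arbitrary C*-algebras $C_i\supset B$.
Then the extension can be chosen so that \eqref{eq:prod} holds whenever $a_k\in\ker E_{i_k}$ and consecutive indices are distinct.
\end{cor}

\begin{proof}
As $D$ is the range of a conditional expectation on some $\B(H)$, it suffices to prove the first claim for $D=\B(H)$.
There it follows from Theorem \ref{T:main} and Arveson's theorem.

For the second claim, imbed $A_i$ in $\B(H_i)$ and extend $\Phi_i$ to a ucp map $\B(H_i)\to D$.
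Choose $B$-maps $\gamma_{ij}:C_j\to\B(H_i)$, and extend $\gamma_{ij}E_j$ to a $B$-map $\theta_{ij}:\B(H_j)\to\B(H_i)$.
Then $\theta_{ij}$ vanishes on $\ker E_j$.
Apply Theorem \ref{T:linked} and compose with the canonical map $A\to\fp_B\B(H_i)$.
\end{proof}

This contains \cite[Theorems 3.1 and 3.2]{DK19}.
Taking each $E_i$ to be either a conditional expectation or the identity map gives \cite[Theorem 3.4]{DK19}.

Once partial families are allowed, being linked is exactly what is needed for Boca's Theorem.

\begin{cor}\label{C:linked}
The following are equivalent for an amalgam.
\begin{enumerate}
\item It is linked.
\item Every partial multiplicative family, with values in any C*-algebra, has an extension.
\item There is a conditional expectation of $A$ onto each $A_i$.
\end{enumerate}
If they hold, then every compatible family with values in a monotone complete C*-algebra has an extension.
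\end{cor}

\begin{proof}
Assume (i), and let a partial family be indexed by $J\subset I$.
Fix $i\in J$, put $\Phi_j=\Phi_i\theta_{ij}$ for $j\notin J$, and apply Theorem \ref{T:linked} to get (ii).
Applying (ii) to the single map $\id_{A_i}$ gives (iii).
Restricting the expectations in (iii) to the other factors gives (i).
The last claim follows from (iii) and Theorem \ref{T:main}.
\end{proof}

We turn to von Neumann algebras, where we use the device of tensoring with the commutant from the work of Lance and Kirchberg; see \cite[Section 3.6]{BO08}.
For a C*-algebra $C$, write
\[
\wh B=B\otimes_{\max}C \qand \wh A_i=A_i\otimes_{\max}C .
\]
The canonical maps $\iota_i:\wh B\to\wh A_i$ need not be injective.
Let $N$ be the closed ideal of $\wh B$ spanned by all of their kernels, and let $R_i(C)$ be the closed right ideal of $\wh A_i$ generated by $\iota_i(N)$.

\begin{thm}\label{T:vN}
The following are equivalent for an amalgam.
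\begin{enumerate}
\item Every compatible family with values in a von Neumann algebra has an extension.
\item Every multiplicative family with values in a von Neumann algebra has an extension.
\item The ideal $R_i(C)$ is two-sided for every C*-algebra $C$ and every $i\in I$.
\end{enumerate}
\end{thm}

\begin{proof}
Given $C$, write $R_i=R_i(C)$ and let $(e_\lambda)$ be an increasing approximate unit for $N$.
Then $\iota_i(e_\lambda)y\to y$ for $y\in R_i$.
Since $\iota_i(N)$ is closed and $\ker\iota_i\subset N$, it follows that $\iota_i^{-1}(R_i)=N$.
It is clear that (i) implies (ii).

Assume (iii).
Let $\Phi_i:A_i\to M\subset\B(H)$ be a compatible family into a von Neumann algebra, and take $C=M'$.
There are ucp maps $\wh\Phi_i:\wh A_i\to\B(H)$ with $\wh\Phi_i(a\otimes c)=\Phi_i(a)c$.
The map $\wh\Phi_i\iota_i$ does not depend on $i$, so it vanishes on $N$.
By the Schwarz inequality, $\wh\Phi_i$ vanishes on $R_i$.
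We thus obtain a compatible family on the amalgam $\{\wh A_i/R_i\}_{i\in I}$ over $\wh B/N$.
By Corollary \ref{C:inj} it has an extension $\Theta:P\to\B(H)$, where $P$ is the free product of this amalgam.
The canonical $*$-homomorphisms $\alpha:A\to P$ and $\beta:C\to P$ have commuting ranges, and $\Theta\beta=\id_C$.
Hence
\[
\Theta(\alpha(a))c=\Theta(\alpha(a)\beta(c))=c\,\Theta(\alpha(a)) \quad\text{for } a\in A,\ c\in M' .
\]
So $\Theta\alpha$ takes values in $M$, and (i) holds.

Assume (ii), and fix $C$ and $i$.
Let $\wh A_i$ act on $K$ in its universal representation, and let $p$ be the strong limit of $\iota_i(e_\lambda)$.
This is a projection commuting with $\iota_i(\wh B)$, and we claim that it commutes with $\wh A_i$.
We may suppose that $H=(1-p)K$ is non-zero.
Let $\wh\Phi_i:\wh A_i\to\B(H)$ be the compression.
Then $\rho=\wh\Phi_i\iota_i$ is a $*$-representation of $\wh B$ that vanishes on $N$.
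For $j\neq i$, Arveson's theorem therefore gives a ucp map $\wh\Phi_j:\wh A_j\to\B(H)$ with $\wh\Phi_j\iota_j=\rho$.
Put $\Phi_j(a)=\wh\Phi_j(a\otimes1)$ for all $j\in I$.
Then
\[
\wh\Phi_j(a\otimes c)=\Phi_j(a)\rho(1\otimes c)=\rho(1\otimes c)\Phi_j(a),
\]
so the $\Phi_j$ form a multiplicative family with values in $M=\rho(1\otimes C)'$.

An extension $\Phi:A\to M$ yields a ucp map $\wh\Phi$ on $A\otimes_{\max}C$ with $\wh\Phi(a\otimes c)=\Phi(a)\rho(1\otimes c)$.
Let $\kappa_j:\wh A_j\to A\otimes_{\max}C$ be the canonical maps, so that $\wh\Phi_i=\wh\Phi\kappa_i$.
Since $\kappa_j\iota_j$ does not depend on $j$, it vanishes on $N$.
Hence $\wh\Phi_i(x^*\iota_i(e_\lambda)x)=0$ for all $x\in\wh A_i$.
In the limit we get $px(1-p)=0$, which proves the claim.
Now for $x\in\wh A_i$ and $y\in R_i$, the net $\iota_i(e_\lambda)xy$ in $R_i$ converges to $pxy=xy$ in the weak topology of $\wh A_i$.
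So $xy\in R_i$, and (iii) holds.
\end{proof}

\begin{cor}\label{C:weak}
An amalgam is weakly linked if and only if every partial compatible family with values in a von Neumann algebra has an extension.
In particular, such extensions exist if $B$ has the WEP, or if every $A_i$ has the WEP.
\end{cor}

\begin{proof}
Let $\theta_{ij}:A_j\to A_i^{**}$ be $B$-maps.
The canonical map $\wh A_i\to A_i^{**}\otimes_{\max}C$ is injective, and its composition with $\iota_i$ is $(\theta_{ij}\otimes\id)\iota_j$.
Hence $\ker\iota_j\subset\ker\iota_i$ for all $i,j$.
So $R_i(C)=0$ and Theorem \ref{T:vN} applies.
A partial family containing $\Phi_i$ is completed by composing the $\theta_{ij}$ with the normal extension of $\Phi_i$ to $A_i^{**}$.
Conversely, extend the single map $A_i\hookrightarrow A_i^{**}$ to $A$ and restrict to $A_j$.
\end{proof}

As an illustration, take two weakly linked amalgams and a compatible family into $\B(H)$ on each.
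If the maps of the first family commute with those of the second, then there are extensions with commuting ranges.
So we obtain a ucp map on the maximal tensor product of the two free products.

\section{Obstructions to extension}

We first fix the range.
To show that monotone completeness is necessary, we use extensions to glue Hilbert modules together.

\begin{lem}\label{L:glue}
Suppose that every $D$-valued compatible family on a two-factor amalgam with expectations has an extension.
Then for any family of isometries $v_\lambda:X_0\to X_\lambda$ of Hilbert $D$-modules, there are a Hilbert $D$-module $X$ and isometries $w_\lambda:X_\lambda\to X$ such that $w_\lambda v_\lambda$ does not depend on $\lambda$.
\end{lem}

\begin{proof}
By transfinite induction, taking inductive limits at limit ordinals, it suffices to treat two isometries $v_1,v_2$.
For $i=0,1,2$, let $L_i$ be the linking algebra $\cK(D\oplus X_i)$ with a new unit adjoined.
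Let $e$ be the projection onto the summand $D$.
We identify $D$ with $eL_ie$ and $X_i$ with $(1-e)L_ie$, so that $\ip{x,y}=x^*y$.
The isometry $v_i$ induces an imbedding $\nu_i:L_0\to L_i$ that equals $v_i$ on $X_0$ and fixes $D$.

Put $B=L_0$, and imbed it in $A_i=L_i\oplus B$ by $b\mapsto(\nu_i(b),b)$ for $i=1,2$.
The second coordinate provides a conditional expectation onto $B$.
The maps $\Phi_i(x,b)=exe$ form a compatible family, so they have an extension $\Phi:A\to D$.
As $\Phi$ is the identity on $D=eBe$, the formula $\ip{z,z'}=\Phi(z^*z')$ defines a semi-inner product on the right $D$-module $Ae$.
Let $X$ be the Hausdorff completion, and let $w_i(x)$ be the class of $(x,0)\in A_ie$ for $x\in X_i$.
Then $w_i$ is an isometry.
For $x\in X_0$, the vector $(0,x)\in A_ie$ is null.
Hence $w_iv_i(x)$ is the class of $x\in B$ for both values of $i$.
\end{proof}

Part (i) of the next theorem is related to a result of Frank \cite[Theorem 4.7]{Fra95}, according to which the self-dual modules $X'$ of Section 2 exist for all $X$ only if $D$ is monotone complete.

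\begin{thm}\label{T:range}
Let $D$ be a C*-algebra.
Every $D$-valued compatible family has an extension
\begin{enumerate}
\item for all amalgams with expectations if and only if $D$ is monotone complete;
\item for all weakly linked amalgams if and only if there is a conditional expectation of $D^{**}$ onto $D$;
\item for all amalgams if and only if $D$ is injective.
\end{enumerate}
The conditions on $D$ are already necessary for amalgams with two factors, and in \textup{(ii)} and \textup{(iii)} for multiplicative families on them.
\end{thm}

\begin{proof}
Sufficiency follows from Corollaries \ref{C:linked}, \ref{C:weak} and \ref{C:inj}, respectively.
In (ii) we first extend into $D^{**}$ and then apply the expectation.

For necessity in (i), let $\Lambda$ be a non-empty bounded chain of positive elements of $D$, and let $c\in D$ be an upper bound.
The kernel $\min(d,d')$ on $\Lambda\cup\{c\}$ is positive definite.
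Indeed, for $0=d_0\le d_1\le\dots\le d_m$ and $x_k\in D$,
\[
\sum_{k,l=1}^m x_k^*\,d_{\min(k,l)}\,x_l=\sum_{r=1}^m\Big(\sum_{k\ge r}x_k\Big)^*(d_r-d_{r-1})\Big(\sum_{k\ge r}x_k\Big)\ge0 .
\]
So there is a Hilbert $D$-module $X_c$ generated by vectors $y_d$, for $d\in\Lambda\cup\{c\}$, with $\ip{y_d,y_{d'}}=\min(d,d')$.
The submodule $X_0$ generated by $\{y_d:d\in\Lambda\}$ does not depend on $c$.
By Lemma \ref{L:glue} we may regard all the $X_c$ as submodules of one module $X$, sharing $X_0$.
Then $y_c-y_{c'}\in X_0^\perp$ for any two upper bounds $c,c'$.

Apply the lemma again, to the isometries $x+x'\mapsto x\pm x'$ of $X_0\oplus X_0^\perp$ into $X$.
We get isometries $w_1,w_2:X\to Z$ with $w_1=w_2$ on $X_0$ and $w_1=-w_2$ on $X_0^\perp$.
Hence $z=\frac12(w_1y_c+w_2y_c)$ does not depend on $c$.
Put $s=\ip{z,z}$.
By the parallelogram law, $s\le c$ for every upper bound $c$.
For $d\in\Lambda$, the vector $f=w_1y_d=w_2y_d$ satisfies $\ip{f,z}=\ip{f,f}=d$, and so $s-d=\ip{z-f,z-f}\ge0$.
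Thus $s=\sup\Lambda$.

By translation, every non-empty bounded chain of self-adjoint elements has a supremum.
Every infinite directed set is the union of a chain of directed subsets of smaller cardinality \cite[Theorem 1]{Mar76}.
Induction on the cardinality now shows that $D$ is monotone complete.

For necessity in (ii) and (iii), let $C\supset D$ be a C*-algebra.
Put
\[
B=\bC\oplus D,\qquad A_1=M_2(D),\qquad A_2=\bC\oplus C,
\]
where $B$ is imbedded diagonally in $A_1$.
The maps $\Phi_1([x_{kl}])=x_{11}$ and $\Phi_2(\lambda,x)=\lambda1$ form a multiplicative family with values in $D$.
If $\Phi$ is an extension and $e_{kl}$ are the matrix units of $A_1$, then
\[
x\mapsto\Phi\big(e_{12}\,(0,x)\,e_{21}\big)
\]
is a ucp map of $C$ into $D$ that fixes $D$.
Taking $C=\B(H)$ proves (iii).
For $C=D^{**}$ the amalgam is weakly linked, because $A_1$ has a conditional expectation onto $B$ and $A_2=B^{**}\subset A_1^{**}$.
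This proves (ii).
\end{proof}

On an amalgam with expectations, each $\Phi_i$ extends separately by Corollary \ref{C:linked}.
So the conclusion of Theorem \ref{T:main} holds for all $D$-valued compatible families only if $D$ is monotone complete.

Next we fix the amalgam.
The following result applies already to two copies of $M_2$ over their diagonal.

\begin{thm}\label{T:amalgam}
Let $\{A_i\}_{i\in I}$ be an amalgam over $B$.
Every compatible family on it, with values in any C*-algebra, has an extension if and only if $B=\bC$ or $\sum_iA_i$ is dense in $A$.
\end{thm}

\begin{proof}
If $B=\bC$ then Theorem \ref{T:linked} applies.
If $\sum_iA_i$ is dense and $D\subset\B(H)$, then an extension into $\B(H)$ takes values in $D$.

For the converse we need a uniqueness statement.
Let $\si$ be a $*$-representation of $A$, and let $V$ be a Hilbert space isometry whose range is cyclic for $\si(B)$.
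We claim that a ucp map $\Theta$ on $A$ which agrees with $V^*\si(\cdot)V$ on every $A_i$ agrees with it on $A$.
Let $\Theta=W^*\tau(\cdot)W$ be a Stinespring dilation.
As $BA_iB\subset A_i$, the rule $\si(b)Vh\mapsto\tau(b)Wh$ defines an isometry $U$ with $U^*\tau(a)U=\si(a)$ for $a\in A_i$.
By multiplicative domains this holds for all $a\in A$.
The claim follows since $UV=W$.

Suppose now that $B\neq\bC$ and that $\sum_iA_i$ is not dense.
The Jordan decomposition of a non-zero hermitian functional annihilating $\sum_iA_i$ yields distinct states $\phi_0,\phi_1$ of $A$ that agree on every $A_i$.
Let $\pi$ be the universal representation of $A$ on $K$.
For $n\ge1$, let $\xi_n\in K$ be a unit vector that implements $\phi_0$ if $n$ is even and $\phi_1$ if $n$ is odd.
Since $B\neq\bC$, there are $b\in B$ and orthonormal vectors $\eta,\zeta\in K$ with $\ip{\zeta,\pi(b)\eta}\neq0$.

Let $L=K\otimes K$ and $H=\bC\oplus L$, and let $\si=\pi\oplus(\pi\otimes1)$ act on $K\oplus L$.
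Define $T:L\to K$ and $G_n:H\to K\oplus L$ by
\[
T(x\otimes y)=\ip{\zeta,x}y \qand G_n(\lambda,l)=\big(\lambda\xi_n+\tfrac1nTl,\ l\big).
\]
Each $G_n$ is bounded below, so $V_n=G_n(G_n^*G_n)^{-1/2}$ is an isometry with the same range.
For $y\in K$ we have
\[
G_n(0,\pi(b)\eta\otimes y)-\si(b)G_n(0,\eta\otimes y)=\big(\tfrac1n\ip{\zeta,\pi(b)\eta}y,\ 0\big).
\]
Hence the span of $\si(B)V_nH$ contains $K\oplus0$, and therefore it is all of $K\oplus L$.

Put $\Theta_n=V_n^*\si(\cdot)V_n$.
For $a\in A$, the sequence $\Theta_n(a)$ converges in norm to $\phi_0(a)\oplus(\pi(a)\otimes1)$ along the even integers, and to $\phi_1(a)\oplus(\pi(a)\otimes1)$ along the odd integers.
So the maps $\Phi_i=(\Theta_n|_{A_i})_n$ form a compatible family with values in the C*-algebra of convergent sequences in $\B(H)$.
By the claim, the $n$-th coordinate of an extension must be $\Theta_n$.
This is impossible, since $\Theta_n(a)$ does not converge when $\phi_0(a)\neq\phi_1(a)$.
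\end{proof}

In the last two theorems we fix only the subalgebra.

\begin{thm}\label{T:base}
Let $B$ be a C*-algebra.
On all amalgams over $B$, extensions exist
\begin{enumerate}
\item for all compatible families into C*-algebras if and only if $B=\bC$;
\item for all multiplicative families into C*-algebras if and only if $B$ is injective;
\item for all compatible families into von Neumann algebras if and only if $B$ has the WEP.
\end{enumerate}
\end{thm}

\begin{proof}
Every amalgam over an injective $B$ has expectations.
So sufficiency follows from Theorem \ref{T:linked} and Corollary \ref{C:weak}.

For necessity in (i), take $A_1=A_2=B\otimes\bC^2$.
The image of $A_1+A_2$ in the quotient $B\otimes\bC^2\otimes\bC^2$ of $A$ is not dense, so Theorem \ref{T:amalgam} gives $B=\bC$.

Now let $B\subset\B(H)$.
In (ii) put $D=\B(H)\otimes_{\min}B$, and in (iii) put $D=\B(H)\,\ol\otimes\,B^{**}$.
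Let $A_1=M_2(D)$, with $B$ imbedded by $b\mapsto\operatorname{diag}(b\otimes1,1\otimes b)$, and let $A_2=\B(H)$.
The maps $\Phi_1([x_{kl}])=x_{11}$ and $\Phi_2(x)=x\otimes1$ form a multiplicative family.
If $\Phi$ is an extension, then $x\mapsto\Phi(e_{12}xe_{21})$ is a ucp map of $\B(H)$ into $D$ that sends $b$ to $1\otimes b$.
Slicing by a normal state of $\B(H)$ gives a $B$-map of $\B(H)$ into $B$, respectively into $B^{**}$.
\end{proof}

An \emph{approximate extension} of a compatible family is a net of ucp maps $A\to D$ whose restrictions to each $A_i$ converge pointwise in norm to $\Phi_i$.
The first half of the next theorem may be compared with the result of Enders and Shulman \cite{ES24} that the lifting property passes to free products of separable C*-algebras over finite dimensional subalgebras.
In the second half we use property (T) to separate finite dimensional representations, as Wassermann does in \cite{Was91}.

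\begin{thm}\label{T:approx}
If $B$ is finite dimensional, then every compatible family on an amalgam over $B$, with values in any C*-algebra, has an approximate extension.
If $B$ is infinite dimensional, then this fails for some amalgam over $B$ with two factors and with expectations.
\end{thm}

\begin{proof}
Let $B$ be finite dimensional, so that the amalgam has expectations.
Choose a state $\phi$ of $A$ that is faithful on $B$, and a basis $b_1,\dots,b_m$ of $B$ that is orthonormal for $\phi$.
For $0<\ep<1$ put $\Phi_i^\ep=(1-\ep)\Phi_i+\ep\phi(\cdot)1$, with common restriction $\Phi_0^\ep$.
The matrix $[\Phi_0^\ep(b_k^*b_l)]$ dominates $\ep1$, so $B\otimes_{\Phi_0^\ep}D$ is isomorphic to the self-dual module $D^m$.
By Lemma \ref{L:reduce} and Theorem \ref{T:linked}, the family $\{\Phi_i^\ep\}$ has an extension.
Letting $\ep\to0$ proves the first claim.

Let $B$ be infinite dimensional.
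By the Josefson--Nissenzweig theorem \cite[Chapter XII]{Die84}, there is a weak* null sequence of functionals $f_n\in B^*$ of norm one.
Write $f_n=\ip{\eta_n',\rho_n(\cdot)\xi_n}$ for a $*$-representation $\rho_n$ on $K_n$ and unit vectors $\xi_n,\eta_n'$.
By the Russo--Dye theorem there are unitaries $u_n\in B$ with $f_n(u_n)\to1$.
The vectors $\eta_n=\rho_n(u_n)\xi_n$ then satisfy $\|\eta_n-\eta_n'\|\to0$, whence
\begin{equation}\label{eq:null}
\ip{\eta_n,\rho_n(b)\xi_n}\to0 \quad\text{for all } b\in B .
\end{equation}
Repeating each term twice, we may assume that the data $(\rho_n,\xi_n,u_n)$ are the same for $n=2k$ and $n=2k+1$.

The group $\Gamma=\mathrm{SL}_3(\mathbb Z)$ has property (T).
So there are a finite set $F\subset\Gamma$ and $\kappa>0$ such that
\begin{equation}\label{eq:T}
\sum_{g\in F}(1-U_g)^*(1-U_g)\ge\kappa1
\end{equation}
for every unitary representation $U$ without non-zero invariant vectors.
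As $\Gamma$ is infinite and residually finite, it has a sequence of pairwise inequivalent non-trivial irreducible unitary representations $\si_n:\Gamma\to M_{d_n}$.
Passing to a subsequence of these, we may assume that the normalized traces $\tr\si_n(g)$ converge for every $g$.

Let $Z$ be the C*-algebra of bounded scalar sequences $t$ with $t_{2k}-t_{2k+1}\to0$.
Let $D\subset\prod_nM_{d_n}$ be the closed span of the sequences $(t_n\si_n(g))_n$ for $t\in Z$ and $g\in\Gamma$.
This is a C*-algebra, and
\begin{equation}\label{eq:trace}
(\tr y_n)_n\in Z \quad\text{for all } y\in D .
\end{equation}
In $\prod_nM_{d_n}\otimes\B(K_n)$, let $z_n$ be the unit of the $n$-th coordinate, and put
\begin{align*}
\si(g)&=(\si_n(g)\otimes1)_n, & v_1&=(1\otimes\eta_n\xi_n^*)_n,\\
\rho(b)&=(1\otimes\rho_n(b))_n, & v_2&=((-1)^n\otimes\eta_n\xi_n^*)_n .
\end{align*}
For $i=1,2$, let $C_i$ be the C*-algebra generated by $\si(\Gamma)$, $\rho(B)$, $v_i$ and all the $z_n$.
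Imbed $B$ in $A_i=C_i\oplus B$ by $b\mapsto(\rho(b),b)$.
The second coordinate again provides an expectation.
Let $\omega_n$ be the vector state of $\xi_n$, and define compatible ucp maps by
\[
\Phi_i(y,b)=\big((\id\otimes\omega_n)(y_n)\big)_n .
\]

We check that $\Phi_i$ takes values in $D$.
It suffices to show that $(\omega_n(w_n))_n\in Z$ for every word $(1\otimes w_n)_n$ in $\rho(B)$, $v_i$ and $v_i^*$.
Suppose that $v_i$ and $v_i^*$ occur $m$ times in total.
If $m$ is even, then the terms with indices $2k$ and $2k+1$ are equal.
In general, $\omega_n(w_n)$ is up to sign a product of $m+1$ matrix coefficients of $\rho_n$ at the vectors $\xi_n$ and $\eta_n$, in which $\eta_n$ occurs $m$ times.
If $m$ is odd, then one coefficient involves both vectors, and so $\omega_n(w_n)\to0$ by \eqref{eq:null}.

Consider the elements $s_i(g)=(\si(g),1)$, $x_i=(v_i,0)$ and $z_{i,n}=(z_n,0)$ of $A_i$.
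Note that $\Phi_i(s_i(g))=(\si_n(g))_n$ and $\Phi_i(x_i^*x_i)=1$.
Suppose that a ucp map $\Phi=(\Phi^{(n)})_n:A\to D$ is within $\ep$ of $\Phi_i$ at $x_i^*x_i$ and at $s_i(g)$, for $g\in F$ and $i=1,2$.
We finish the proof by showing that
\[
\delta:=\big((1+2|F|/\kappa)\,\ep\big)^{1/2}\ge1/4 .
\]

Fix $n$, and let $\phi_n=\tr\Phi^{(n)}$.
Composing $\Phi^{(n)}\otimes\id$ with the vector state of $d_n^{-1/2}\sum_ke_k\otimes e_k$ gives a state $\psi$ of $A\otimes M_{d_n}$ such that
\[
\psi(a\otimes\ol y)=\tr(\Phi^{(n)}(a)y^*),
\]
where $\ol y$ is the entrywise conjugate.
The unitaries $U_g=s_i(g)\otimes\ol{\si_n(g)}$ thus satisfy $|1-\psi(U_g)|\le\ep$ for $g\in F$.
In a coordinate $m\neq n$, the representation $U$ is a multiple of $\si_m\otimes\ol{\si_n}$, and in the summand $B$ it is a multiple of $\ol{\si_n}$.
None of these has a non-zero invariant vector, so \eqref{eq:T} gives
\[
\sum_{g\in F}(1-U_g)^*(1-U_g)\ge\kappa\,(1-z_{i,n})\otimes1 .
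\]
Applying $\psi$, we get $\phi_n(1-z_{i,n})\le2|F|\ep/\kappa$.
We also have $\phi_n(1-x_i^*x_i)\le\ep$.
Hence the projection $p_i=z_{i,n}x_i^*x_i$ satisfies $\phi_n(1-p_i)\le\delta^2$.

Since $\eta_n=\rho_n(u_n)\xi_n$, we have
\[
(x_1-u_n)p_1=0 \qand (x_2-(-1)^nu_n)p_2=0 .
\]
So both $x_1-u_n$ and $x_2-(-1)^nu_n$ have length at most $2\delta$ for the seminorm $a\mapsto\phi_n(a^*a)^{1/2}$.
As $u_n\in B$ is common to both factors, the Cauchy--Schwarz inequality yields
\[
|\phi_n(x_1^*x_2)-(-1)^n|\le4\delta \quad\text{for all } n .
\]
But $(\phi_n(x_1^*x_2))_n$ belongs to $Z$ by \eqref{eq:trace}, and this forces $\delta\ge1/4$.
\end{proof}

\end{document}
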